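\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\setenumerate[1]{label=(\roman*)}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\nnorm}[1]{\lvert\mkern-2mu\lvert\mkern-2mu\lvert#1\rvert\mkern-2mu\rvert\mkern-2mu\rvert}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb N}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{quest}[thm]{Question}

\title{Delta-points from biorthogonal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the theorem of Abrahamsen, Aliaga, Lima,
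  Martiny, Perreau, Prochazka and Veeorg that every infinite
  dimensional Banach space has an equivalent norm with a
  $\Delta$-point. One explicit norm serves for all spaces, and the
  argument needs only the Hahn--Banach theorem and the pigeonhole
  principle. The point obtained is always a super $\Delta$-point, which
  settles the case of $\ell_1$ left open by those authors.

  A variation of the argument shows that every infinite dimensional
  Banach space has an equivalent norm with a Daugavet point.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ be a real Banach space, and write $B_X$, $S_X$ and $X^*$ for its
closed unit ball, its unit sphere and its dual. A \emph{slice} of $B_X$
is a non-empty set of the form $\{y\in B_X: x^*(y)>t\}$ with
$x^*\in X^*$ and $t\in\mathbb R$. This note concerns the following local
forms of the Daugavet property, introduced in \cite{AHLP} and
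\cite{MPRZ}.

\begin{defn}
  A point $x\in S_X$ is called
  \begin{enumerate}
  \item a \emph{$\Delta$-point} if every slice of $B_X$ containing $x$
    has points at distance arbitrarily close to $2$ from $x$;
  \item a \emph{Daugavet point} if every slice of $B_X$ has such points;
  \item a \emph{super $\Delta$-point} if every relatively weakly open
    subset of $B_X$ containing $x$ has such points.
  \end{enumerate}
\end{defn}

In a dual space, using the weak$^*$ topology in (iii) gives the notion of
a \emph{weak$^*$ super $\Delta$-point}. Slices are relatively weakly
open, so every super $\Delta$-point is a $\Delta$-point.

There are no $\Delta$-points in finite dimensions
\cite[Corollary~6.10]{ALMP}. Abrahamsen, Aliaga, Lima, Martiny, Perreau,
Prochazka and Veeorg showed that this is the only isomorphic obstruction.

\begin{thm*}[{\cite[Theorem~4.1]{AAL+}}]
  Let $X$ be an infinite dimensional Banach space.
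  \begin{enumerate}
  \item If $X$ fails the Schur property, in particular if $\ell_1$ does
    not embed into $X$, then some equivalent norm on $X$ has a super
    $\Delta$-point.
  \item If $\ell_1$ embeds into $X$, then some equivalent norm on $X$
    has a $\Delta$-point.
  \end{enumerate}
\end{thm*}

In their proof, Rosenthal's $\ell_1$ theorem shows that the two cases
cover all spaces. Part~(i) is a short argument with a weakly null basic
sequence. Most of the work lies in part~(ii). It starts from Veeorg's
Lipschitz-free space with a Daugavet point \cite{Vee}. That space is
shown to be isomorphic to $\ell_1$ \cite[Theorem~2.1]{AAL+} by means of
Lipschitz partitions of unity, Godard's results on free spaces over
trees, and Pe{\l}czy\'nski's theorem on complemented subspaces of
$\ell_1$. The resulting norm on $\ell_1$ is then extended to $X$. We are
not aware of another proof of~(ii). Whether $\ell_1$ has an equivalent
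norm with a super $\Delta$-point is left open in
\cite[Remark~4.3(a)]{AAL+}.

In Section~\ref{sec:super} we prove both parts at once, with a super
$\Delta$-point in every case (see Theorem~\ref{thm:main}). None of the
results just listed is used. The formula for the norm is not new: apart
from one constant, it is the formula used in \cite{AAL+} for part~(i),
which grew out of a renorming of $\ell_2$ in \cite{DKR+}. Our
contribution is to show that it works for any bounded biorthogonal
system. In \cite{AAL+} the point $e_0$ is approached by the vectors
$e_0+e_k$, which requires $(e_k)$ to be weakly null. We subtract from
$e_k$ an average of $N$ vectors $e_j$ on which the given functionals take
almost the same values as on $e_k$. The difference is weakly small, by
the standard argument that puts $0$ in the weak closure of
$\{e_k-e_j:k\ne j\}$. Since the average changes each coordinate by at
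most $1/N$, shortening $e_0$ slightly keeps the result in the unit ball.

The remaining sections are not needed for this proof.
In Section~\ref{sec:dual} we look at the dual norm and at $\ell_2$, and
recover two further conclusions of \cite{AAL+}.

In Section~\ref{sec:daugavet} we turn to Daugavet points. Haller,
Langemets, Perreau and Veeorg \cite[Theorem~1.3]{HLPV} obtained
renormings with a Daugavet point for spaces containing a complemented
unconditional basic sequence; their proof relies on the renorming of
$\ell_1$ described above. Our averaging argument gives a Daugavet point
with no assumption on the infinite dimensional space (see
Theorem~\ref{thm:daugavet}).

\subsection*{Notation}
We write $\N=\{1,2,\dots\}$, and $\delta_{nm}$ is the Kronecker symbol.
A norm and its dual norm are denoted in the same way. The symbols $B_X$,
$S_X$ and $B_{X^*}$ refer to the original norm of $X$.

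\section{A super \texorpdfstring{$\Delta$}{Delta}-point in every
  infinite dimensional space}\label{sec:super}

Our main theorem contains both parts of \cite[Theorem~4.1]{AAL+}.

\begin{thm}\label{thm:main}
  Let $X$ be an infinite dimensional Banach space and let $e_0\in S_X$.
  Then $e_0$ is a super $\Delta$-point for some equivalent norm on $X$.
\end{thm}

We need a bounded biorthogonal system. Its existence is classical, and we
include Mazur's argument to keep the proof self-contained.

\begin{lem}\label{lem:biorth}
  For $X$ and $e_0$ as above, there are $(e_n)_{n\ge1}\subset S_X$ and
  $(e_n^*)_{n\ge0}\subset 3B_{X^*}$ such that $e_n^*(e_m)=\delta_{nm}$
  for all $n,m\ge0$.
\end{lem}

\begin{proof}
  Choose $e_0^*\in B_{X^*}$ with $e_0^*(e_0)=1$. Suppose that $e_i$ and
  $e_i^*$ have been chosen for $i<n$, and let $E$ be the span of
  $e_0,\dots,e_{n-1}$. As $S_E$ is compact, there is a finite set
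  $F\subset B_{X^*}$ with $\max_{f\in F}\abs{f(x)}\ge\frac12\norm{x}$ for
  all $x\in E$. Take $e_n\in S_X$ in the common kernel of the finite set
  $F\cup\{e_0^*,\dots,e_{n-1}^*\}$. Then
  \[
    \norm{e_n-x}\ge\max\bigl\{\tfrac12\norm{x},\,1-\norm{x}\bigr\}
    \ge\tfrac13\qquad(x\in E).
  \]
  The Hahn--Banach theorem gives $e_n^*\in3B_{X^*}$ that vanishes on $E$
  and equals $1$ at $e_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Take a system as in Lemma~\ref{lem:biorth} and put
  $f_n:=e_0^*-2e_n^*$ for $n\in\N$, so that
  \begin{equation}\label{eq:values}
    \norm{f_n}\le9,\qquad f_n(e_0)=1,\qquad f_n(e_m)=-2\delta_{nm}
    \qquad(n,m\in\N).
  \end{equation}
  The formula
  \begin{equation}\label{eq:norm}
    \nnorm{x}:=\max\Bigl\{\tfrac13\norm{x},\
    \sup_{n\in\N}\abs{f_n(x)}\Bigr\}
  \end{equation}
  defines an equivalent norm on $X$, and $\nnorm{e_0}=1$.

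  Let $W$ be a weak neighborhood of $e_0$. There are
  $x_1^*,\dots,x_r^*\in B_{X^*}$ and $\eps\in(0,1)$ such that $y\in W$
  whenever $\abs{x_i^*(y-e_0)}<2\eps$ for all $i$. Fix an integer
  $N>2/\eps$. The points $(x_1^*(e_n),\dots,x_r^*(e_n))$ lie in
  $[-1,1]^r$, which is covered by finitely many cubes of side $\eps$. By
  the pigeonhole principle there is a set $J\subset\N$ with $N$ elements
  such that
  \begin{equation}\label{eq:pigeon}
    \abs{x_i^*(e_k-e_j)}\le\eps\qquad(j,k\in J,\ 1\le i\le r).
  \end{equation}
  Pick $k\in J$ and set
  \[
    y:=\Bigl(1-\frac2N\Bigr)e_0+\frac1N\sum_{j\in J}(e_k-e_j).
  \]
  Then $\abs{x_i^*(y-e_0)}\le\frac2N+\eps<2\eps$ for all $i$, so
  $y\in W$. Moreover $\norm{y}\le3$, and \eqref{eq:values} gives
  \[
    f_n(y)=
    \begin{cases}
      -1 & \text{if } n=k,\\
      1 & \text{if } n\in J\setminus\{k\},\\
      1-\frac2N & \text{if } n\notin J.
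    \end{cases}
  \]
  Hence $\nnorm{y}=1$ and $\nnorm{e_0-y}\ge f_k(e_0-y)=2$.
\end{proof}

\begin{rem}
  With the unit vector basis $(e_n)_{n\ge0}$ of $\ell_1$, the proof shows
  that $e_0$ is a super $\Delta$-point for the norm
  \[
    \nnorm{x}=\max\Bigl\{\tfrac13\norm{x}_1,\
    \sup_{n\in\N}\abs{x_0-2x_n}\Bigr\}.
  \]
  This answers the question about $\ell_1$ in
  \cite[Remark~4.3(a)]{AAL+}. The norm is lower semicontinuous for
  $\sigma(\ell_1,c_0)$, so it is a dual norm.
\end{rem}

\section{The dual norm and the case of
  \texorpdfstring{$\ell_2$}{l2}}\label{sec:dual}

In \cite[Corollary~5.8]{AAL+}, a general duality theorem is used to show
that the dual of the renormed space has a weak$^*$ super $\Delta$-point.
For the norm \eqref{eq:norm} one can see this directly.

\begin{cor}\label{cor:dual}
  Every infinite dimensional Banach space $X$ has an equivalent norm for
  which $X$ has a super $\Delta$-point and $X^*$ has a weak$^*$ super
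  $\Delta$-point.
\end{cor}

\begin{proof}
  Use the norm \eqref{eq:norm}. The functionals $f_n$ lie in its dual
  unit ball, so they have a weak$^*$ cluster point $f$ in that ball. Let
  $n\in\N$. By \eqref{eq:values} we have $\nnorm{e_0+e_n}=1$,
  $f(e_0+e_n)=1$ and $f_n(e_0+e_n)=-1$. Thus $\nnorm{f}=1$ and
  $\nnorm{f-f_n}=2$. Since every weak$^*$ neighborhood of $f$ contains
  some $f_n$, the point $f$ is a weak$^*$ super $\Delta$-point.
\end{proof}

On $\ell_2$, the norm \eqref{eq:norm} has all the properties stated in
\cite[Theorem~3.1]{AAL+} for the renorming constructed there.

\begin{cor}
  Let $Y$ be $\ell_2$ with the norm \eqref{eq:norm} built from the unit
  vector basis $(e_n)_{n\ge0}$. Then $e_0\in Y$ and $e_0^*\in Y^*$ are
  super $\Delta$-points, and neither is a Daugavet point.
\end{cor}

\begin{proof}
  As $Y$ is reflexive and $f_n\to e_0^*$ weakly, the first assertion
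  follows from the proofs of Theorem~\ref{thm:main} and
  Corollary~\ref{cor:dual}.

  Put $u:=\frac37\sum_{n=1}^{49}e_n$ and
  $u^*:=\frac1{21}\sum_{n=1}^{49}e_n^*$. Then $\norm{u}_2=3$,
  $\norm{u^*}_2=\frac13$ and $\sup_n\abs{f_n(u)}=\frac67$, so
  $\nnorm{u}=\nnorm{u^*}=u^*(u)=1$. Since $B_Y\subset3B_{\ell_2}$, the
  slices $\{y\in B_Y:u^*(y)>1-\delta\}$ shrink to $u$ as $\delta\to0$.
  Near $u$ the norm of $Y$ equals $\frac13\norm{\cdot}_2$, so it is
  Fr\'echet differentiable at $u$ with derivative $u^*$. By \v{S}mulyan's
  lemma \cite[Theorem~I.1.4]{DGZ}, this means that the slices
  $\{y^*\in B_{Y^*}:y^*(u)>1-\delta\}$ shrink to $u^*$. Finally,
  \[
    \nnorm{e_0-u}=\tfrac{13}7<2
    \quad\text{and}\quad
    \nnorm{e_0^*-u^*}
    =\nnorm{\tfrac1{42}(f_1+\dots+f_{49})-\tfrac16e_0^*}\le\tfrac43<2,
  \]
  so neither $e_0$ nor $e_0^*$ is a Daugavet point.
\end{proof}

\section{A Daugavet point in every infinite dimensional
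  space}\label{sec:daugavet}

A point of the sphere is a Daugavet point exactly when, for each
$\eps>0$, the ball is the closed convex hull of its elements at distance
at least $2-\eps$ from that point \cite{AHLP}. We therefore build the new
ball from vectors that are far from $e_0$. To make it symmetric, we
require these vectors to be far from $-e_0$ as well.

\begin{thm}\label{thm:daugavet}
  Let $X$ be an infinite dimensional Banach space and let $e_0\in S_X$.
  Then there is an equivalent norm on $X$ for which $e_0$ is both a
  Daugavet point and a super $\Delta$-point.
\end{thm}

Let $e_n$ and $f_n$ be as in \eqref{eq:values}. Put
$p(x):=\sup_{n\in\N}\abs{f_n(x)}$ and
\[
  G:=\bigl\{y\in5B_X:\ p(y)\le1,\text{ and }
  f_k(y)=-1,\ f_l(y)=1\text{ for some }k,l\in\N\bigr\}.
\]

\begin{lem}\label{lem:closure}
  Every $x\in B_X$ with $p(x)\le1$ belongs to the weak closure of $G$.
\end{lem}

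\begin{proof}
  Replacing $x$ by $tx$ and letting $t\uparrow1$, we may assume that
  $p(x)<1$. Fix $x_1^*,\dots,x_r^*\in B_{X^*}$, $\eps>0$, and $N\in\N$
  with $p(x)+\frac2N\le1$. By the pigeonhole principle there is a set
  $J\subset\N$ with $N+2$ elements that satisfies \eqref{eq:pigeon}. Pick
  distinct $k,l\in J$, and let $z$ be the average of the $N$ vectors
  $e_j$ with $j\in J\setminus\{k,l\}$. Define
  \[
    a:=\frac{1+f_k(x)}2,\qquad b:=\frac{1-f_l(x)}2,\qquad
    y:=x+a(e_k-z)-b(e_l-z).
  \]
  Since $a,b\in[0,1]$, we have $\norm{y}\le5$ and
  $\abs{x_i^*(y-x)}\le2\eps$ for all $i$. By \eqref{eq:values},
  $f_k(y)=-1$ and $f_l(y)=1$, while for $n\ne k,l$,
  \[
    \abs{f_n(y)}=\abs{f_n(x)+(b-a)f_n(z)}\le p(x)+\tfrac2N\le1.
  \]
  Hence $y\in G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:daugavet}]
  Let $B$ be the closed convex hull of $G$. It is bounded, symmetric and
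  weakly closed. By Lemma~\ref{lem:closure} it contains $e_0$ and
  $\frac19B_X$. So $B$ is the unit ball of an equivalent norm
  $\norm{\cdot}_B$. We have $p\le1$ on $B$, that is,
  $p\le\norm{\cdot}_B$. Therefore $\norm{e_0}_B=1$ and
  \[
    \norm{e_0-y}_B\ge p(e_0-y)=2\qquad(y\in G).
  \]
  Every slice of $B$ meets $G$, since otherwise a closed half-space would
  contain $G$ but not $B$. Thus $e_0$ is a Daugavet point. Every weak
  neighborhood of $e_0$ meets $G$ by Lemma~\ref{lem:closure}, so $e_0$ is
  also a super $\Delta$-point.
\end{proof}

For spaces with a weakly null unconditional basis,
\cite[Theorem~1.2]{HLPV} gives more than Theorem~\ref{thm:daugavet}. It
produces a \emph{super Daugavet point}, meaning that every non-empty
relatively weakly open subset of the ball has points at distance almost
$2$ from it. Our argument does not decide the following.

\begin{quest}
  Does every infinite dimensional Banach space have an equivalent norm
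  with a super Daugavet point?
\end{quest}

\end{document}
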